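\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PS}{\mathrm{PerSh}}
\newcommand{\LPS}{\mathrm{LipPerSh}}
\newcommand{\FPS}{\mathrm{FinPerSh}}

\title{The exact threshold of periodic shadowing\\ for $\Omega$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, including the constant, how accurately periodic
pseudotrajectories must be shadowed to force $\Omega$-stability.
Let $f$ be a $C^2$ diffeomorphism of a closed Riemannian manifold, and let
$K$ be the largest norm of its second derivative on the chain recurrent set.
If periodic $d$-pseudotrajectories are $c\sqrt d$-shadowed for all small $d$
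and $Kc^2<2$, then $f$ is $\Omega$-stable. The number 2 is optimal on every
manifold. We find the corresponding exact threshold for every modulus of
continuity of $Df$. It is enough to shadow finite pieces, and the shadowing
trajectories need not be periodic. Bibliography: 15 titles.
\end{abstract}

\section{Introduction}

Shadowing theory compares approximate trajectories of a dynamical system with
exact ones. Near a hyperbolic set, a pseudotrajectory with errors at most $d$
stays at a distance $O(d)$ from an exact trajectory. A large part of the recent
theory is devoted to converse statements, which recover hyperbolicity from the
quality of shadowing (see the monograph [1]).

For periodic pseudotrajectories, the basic result is due to Osipov, Pilyugin,
and Tikhomirov [2]. They proved that $\Omega$-stability is equivalent both to
Lipschitz periodic shadowing and to $C^1$-robust periodic shadowing.
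Lipschitz shadowing of all pseudotrajectories characterizes structural
stability [3], and both Lipschitz results hold for flows [4].

Several authors have considered weaker rates. Tikhomirov [5] proved that a
$C^2$ diffeomorphism is structurally stable if all its $d$-pseudotrajectories
of length of order $d^{-\gamma}$ are $O(d^\theta)$-shadowed, where
$\theta>1/2$ and $\theta+\gamma>1$. The same bound $1/2$ appears in the work of
Koropecki and Pujals on circle endomorphisms [6] and in that of Gogolev on
H\"older conjugacies to Anosov diffeomorphisms [7]. These results exclude the
critical exponent. They also do not apply when only periodic pseudotrajectories
are known to be shadowed: an $\Omega$-stable diffeomorphism may fail to have
the usual shadowing property (see [2, Sec.~3]).

In this paper, we replace the Lipschitz rate in the theorem of [2] by the
optimal one. For each modulus of continuity of the derivative, we find both the
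critical rate and the critical constant in front of it. As in [5], only pieces
of finite length have to be shadowed. As a complement, we show that the other
characterization in [2] fails in the $C^r$ topology for every $r>1$.

The proofs in [2, 5] estimate solutions of linear inhomogeneous equations.
Our method is different. Below the threshold, an average of shadowing
trajectories is a better pseudotrajectory than the one they shadow. Repeated
averaging therefore gives shadowing points that depend continuously on
parameters. If hyperbolicity fails, this produces more independent parameters
than the dimension of the manifold allows.

The iteration is modeled on Michael's selection theorem for paraconvex
sets [8], and the averages are Riemannian centers of mass [9]. The dimension
count is of the kind used in the theory of mean dimension [10]; for other
relations between continuous shadowing and expansivity, see [11]. The idea of
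building a pseudotrajectory from a bounded orbit of the derivative is used
in [7].

\section{Main results}

Throughout, $M$ is a smooth closed connected Riemannian manifold of dimension
$n\geq1$, and $f$ is a $C^1$ diffeomorphism of $M$. A sequence $\{x_k\}$ is a
$d$-pseudotrajectory if all its {\em errors} $\dist(f(x_k),x_{k+1})$ are at
most $d$. A point is chain recurrent if it lies on a periodic
$d$-pseudotrajectory for every $d>0$; these points form the set $\CR(f)$.
We write $\Omega S$ for the set of $\Omega$-stable diffeomorphisms, i.e., of
Axiom A diffeomorphisms without cycles.
\medskip

{\bf Definition 1.} Let $E_f(d)\in[0,\infty]$ be the infimum of the numbers
$\ep$ such that every periodic $d$-pseudotrajectory $\{x_k\}$ admits a periodic
point $p$ with
$$
\dist(f^k(p),x_k)\leq\ep,\quad k\in\Z.
$$
We write $f\in\PS$ if $E_f(d)\to0$, and $f\in\LPS$ if $E_f(d)=O(d)$, as
$d\to0$.
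\medskip

If $\Int^r$ denotes the interior in $\Diff^r(M)$, the theorem of [2] reads
$\Int^1(\PS)=\LPS=\Omega S$.

By a {\em gauge} we mean a function
$$
\Phi(t)=\int_0^t\omega(s)\,ds,\quad t\geq0,
$$
where $\omega:(0,\infty)\to(0,\infty)$ is nondecreasing and $\omega(s)/s$ is
nonincreasing. Any positive concave modulus of continuity can serve as
$\omega$, and so can $\omega\equiv1$.
\medskip

{\bf Definition 2.} For a compact invariant set $\Lambda$, put
$$
K_\Phi(f,\Lambda)=\lim_{\rho\to0}\;
\sup_{\substack{\dist(x,\Lambda)\leq\rho\\ v\in T_xM,\ 0<|v|\leq\rho}}
\frac{|\exp^{-1}_{f(x)}f(\exp_xv)-Df(x)v|}{\Phi(|v|)}.
$$
The {\em nonlinearity constant} and the {\em shadowing constant} of $f$ are
$$
K_\Phi(f)=K_\Phi(f,\CR(f)),\qquad
L_\Phi(f)=\limsup_{d\to0}\frac{\Phi(E_f(d))}{d}.
$$
Let $\Diff_\Phi$ be the set of diffeomorphisms with $K_\Phi(f)<\infty$, and let
$\PS_\Phi$ be the set of those for which both constants are finite and
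$$
K_\Phi(f)\,L_\Phi(f)<1.
$$

By Taylor's formula, $f\in\Diff_\Phi$ if $Df$ has modulus of continuity
$O(\omega)$ in local charts. In particular, every $C^1$ diffeomorphism belongs
to $\Diff_\Phi$ for some gauge with $\omega(0+)=0$.
\medskip

{\bf Definition 3.} Let $L>0$ and $\ep(d)=\Phi^{-1}(Ld)$. We say that $f$ has
{\em finite $(\Phi,L)$-periodic shadowing near $\Lambda$} if $\Lambda$ has a
neighborhood $U$ with the following property. For every $A>0$ there is $d_A>0$
such that, for every $d\in(0,d_A]$ and every periodic $d$-pseudotrajectory
$\{x_k\}\subset U$, some point $q\in M$ satisfies
$$
\dist(f^k(q),x_k)\leq\ep(d),\quad |k|\leq A\,\ep(d)/d.
$$
Let $\FPS_\Phi$ be the set of $f\in\Diff_\Phi$ that have this property near
$\CR(f)$ for some $L$ with $K_\Phi(f)L<1$.
\medskip

Our main result is the following.
\medskip

{\bf Theorem 1.} {\em For every gauge $\Phi$,}
$$
\PS_\Phi=\FPS_\Phi=\Omega S\cap\Diff_\Phi.
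$$

If $\omega\equiv1$, then $K_\Phi(f)=0$ for every $f$, and we recover the
equality $\LPS=\Omega S$. For a modulus of continuity $\omega$, the threshold
is exact.
\medskip

{\bf Theorem 2.} {\em If $\omega(0+)=0$, then $M$ has a diffeomorphism
$f\notin\Omega S$ with $K_\Phi(f)L_\Phi(f)=1$. It can be taken of class
$C^{1+\alpha}$ if $\omega(s)=s^\alpha$, $0<\alpha<1$, and of class $C^\infty$
if $\omega(s)=s$.}
\medskip

Let us spell out the case of power gauges. For $f\in C^2$, denote by $D^2f(x)$
the second derivative of $\exp^{-1}_{f(x)}\circ f\circ\exp_x$ at the origin.
If $\Phi(t)=t^2/2$, then $K_\Phi(f)$ equals
$$
K_2(f)=\max\{|D^2f(x)(v,v)|:\ x\in\CR(f),\ |v|=1\}.
$$

{\bf Corollary.} {\em If a $C^2$ diffeomorphism $f$ is not $\Omega$-stable,
then
$$
\limsup_{d\to0}\frac{E_f(d)}{\sqrt d}\geq\sqrt{\frac{2}{K_2(f)}}
$$
(the right-hand side is infinite if $K_2(f)=0$). On every $M$, equality with
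$K_2(f)>0$ holds for some $C^\infty$ diffeomorphism.

For $f\in C^{1+\alpha}$, $0<\alpha<1$, the condition
$E_f(d)=o(d^{1/(1+\alpha)})$ is equivalent to $\Omega$-stability, while the
condition $E_f(d)=O(d^{1/(1+\alpha)})$ is not.}
\medskip

{\bf Remark.} The lower bound concerns the upper limit; we do not assert it at
every small scale $d$. The factor $A$ in Definition 3 cannot be dropped, since
the identity map has $K_\Phi=0$ and satisfies the condition with $A=1$.
\medskip

The last statement concerns interiors. For noninteger $r$, the space
$\Diff^r(M)$ is the usual H\"older class with the topology of H\"older norms.
\medskip

{\bf Theorem 3.} {\em For every $M$ and every $r\in(1,\infty]$, the set
$\Int^r(\PS)$ contains a diffeomorphism with a nonhyperbolic fixed point.}
\medskip

Section 3 contains the easy inclusions of Theorem 1. The remaining inclusion is
proved in Sec.~4, in a local form valid for any compact chain recurrent
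invariant set. Theorems 2 and 3 are proved in Secs.~5 and 6.

\section{$\Omega S\cap\Diff_\Phi\subset\PS_\Phi\subset\FPS_\Phi$}

Let $f\in\Omega S\cap\Diff_\Phi$. By [2, Lemma 3], $E_f(d)=O(d)$. If
$\omega(0+)=0$, then $\Phi(t)=o(t)$, and so $L_\Phi(f)=0$. If $\omega(0+)>0$,
then $\Phi(t)$ is comparable to $t$ near zero, and so $L_\Phi(f)<\infty$ and
$K_\Phi(f)=0$. In both cases, $f\in\PS_\Phi$.

Now let $f\in\PS_\Phi$, and take $L>L_\Phi(f)$ with $K_\Phi(f)L<1$. Then
$E_f(d)<\Phi^{-1}(Ld)$ for small $d$. Hence $f\in\FPS_\Phi$.

\section{$\FPS_\Phi\subset\Omega S$}

We use the following classical facts.
\begin{itemize}
\item[(F1)] The set $\CR(f)$ is compact and invariant, and the restriction of
$f$ to it is chain recurrent [12].
\item[(F2)] Let $\Lambda$ be a compact invariant set such that $f|_\Lambda$ is
chain recurrent. If $\sup_{k\in\Z}|Df^k(p)v|=\infty$ for all $p\in\Lambda$ and
all nonzero $v\in T_pM$, then $\Lambda$ is hyperbolic. This is the criterion of
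Sacker--Sell, Selgrade, and Ma\~n\'e; see [13, 14], applied to the suspension.
\item[(F3)] If $\CR(f)$ is hyperbolic, then $f$ satisfies Axiom A and has no
cycles [15].
\end{itemize}

By (F1) and (F3), it remains to prove the following statement.
\medskip

{\bf Proposition.} {\em Let $\Lambda$ be a compact invariant set such that
$f|_\Lambda$ is chain recurrent. If $f$ has finite $(\Phi,L)$-periodic
shadowing near $\Lambda$ and $K_\Phi(f,\Lambda)L<1$, then $\Lambda$ is
hyperbolic.}
\medskip

These hypotheses are in force until the end of the section. The function $\Phi$
is convex, and $s\mapsto\Phi(\sqrt s)$ is concave. Hence, for
$0<\lambda\leq1$,
\begin{equation}\label{gauge}
\lambda^2\Phi(t)\leq\Phi(\lambda t)\leq\lambda\Phi(t),\qquad
\lambda\,\ep(d)\leq\ep(\lambda d)\leq\sqrt\lambda\,\ep(d).
\end{equation}
In particular, $\ep(d)/d$ is a nonincreasing function of $d$, and so it is
bounded away from zero for $d\leq1$.

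Let $N=\max(1,\sup\|Df\|)$. Fix $K>K_\Phi(f,\Lambda)$ and $\eta\in(0,1)$ such
that
$$
\kappa:=(1+\eta)(KL+\eta)<1.
$$
Denote by $B(x,R)$ a closed ball and by $U_R$ the closed $R$-neighborhood of
$\Lambda$. Fix $\rho>0$ so small that $U_\rho\subset U$,
\begin{equation}\label{taylor}
|\exp^{-1}_{f(x)}f(\exp_xv)-Df(x)v|\leq K\Phi(|v|),
\quad x\in U_\rho,\ |v|\leq\rho,
\end{equation}
and, for every $x\in M$:
\begin{itemize}
\item $\exp_x^{-1}$ is bi-Lipschitz on $B(x,\rho)$ with constant $1+\eta$;
\item $B(x,2\rho)$ is geodesically convex;
\item on $B(x,3\rho)$, the function $\frac12\dist^2(\cdot,x)$ is smooth and its
Hessian is at least $(1+\eta)^{-1}$.
\end{itemize}

We recall the construction of the center of mass [9]. Take finitely many points
$z_i\in B(x,R)$, where $R\leq\rho$, and weights $\lambda_i\geq0$ with sum 1.
The function $y\mapsto\frac12\sum\lambda_i\dist^2(y,z_i)$ is at most $R^2/2$ at
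$x$ and exceeds $R^2/2$ outside $B(x,2R)$. On $B(x,2\rho)$, its gradient is
$-\sum\lambda_i\exp_y^{-1}z_i$ and its Hessian is at least $(1+\eta)^{-1}$.
Thus it has a unique minimum point $c$ on $M$, the center of mass, and
\begin{equation}\label{center}
c\in B(x,2R),\qquad \sum\lambda_i\exp_c^{-1}z_i=0,\qquad
\sum\lambda_i\dist^2(c,z_i)\leq R^2.
\end{equation}
Integrating the Hessian along the geodesic from $c$ to $y$, we also get
\begin{equation}\label{convex}
\dist(y,c)\leq(1+\eta)\Big|\sum\lambda_i\exp_y^{-1}z_i\Big|,
\quad y\in B(x,2\rho).
\end{equation}

The first lemma estimates the error of an average of pseudotrajectories. The
exact constant in Theorem 1 comes from the term $K\Phi(R)$.
\medskip

{\bf Lemma 1.} {\em Let $x\in U_{\rho/2}$ and $x'\in M$ satisfy
$3NR+\dist(f(x),x')\leq\rho/2$. Let $z_i\in B(x,R)$, $z_i'\in B(x',R)$, and
$\dist(f(z_i),z_i')\leq\delta$. Let $c$ and $c'$ be the centers of mass of the
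points $z_i$ and $z_i'$ with weights $\lambda_i$ and $\lambda_i'$,
respectively. Then}
$$
\dist(f(c),c')\leq
(1+\eta)\Big(K\Phi(R)+2\delta+3NR\sum|\lambda_i-\lambda_i'|\Big).
$$

{\em Proof.} Put $v_i=\exp_c^{-1}z_i$ and $u_i=\exp^{-1}_{f(c)}f(z_i)$. We have
$c\in U_\rho$, $|v_i|\leq3R$, and $|u_i|\leq3NR$. By (\ref{center}),
$\sum\lambda_iDf(c)v_i=0$. Hence (\ref{taylor}), Jensen's inequality for the
concave function $\Phi(\sqrt s)$, and (\ref{center}) give
$$
\Big|\sum\lambda_iu_i\Big|\leq K\sum\lambda_i\Phi(|v_i|)
\leq K\Phi\Big(\big(\textstyle\sum\lambda_i|v_i|^2\big)^{1/2}\Big)
\leq K\Phi(R).
$$
The points $x'$, $f(z_i)$, and $z_i'$ lie in $B(f(c),\rho)$. Therefore
$|\exp^{-1}_{f(c)}z_i'-u_i|\leq2\delta$, and
$$
\Big|\sum\lambda_i'\exp^{-1}_{f(c)}z_i'\Big|
\leq K\Phi(R)+2\delta+3NR\sum|\lambda_i-\lambda_i'|.
$$
Now apply (\ref{convex}) to the center $c'$ and the point $y=f(c)$.
\hfill$\square$
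\medskip

Put
$$
w(d)=\Big\lceil\frac{18N\ep(d)}{\eta d}\Big\rceil,\qquad
\sigma(d)=\frac{3\ep(d)}{1-\sqrt\kappa}.
$$
The function $w$ is nonincreasing, and $w(d)\leq A_0\ep(d)/d$ for some $A_0$
and all $d\leq1$. Fix $d_*\in(0,\min(1,d_{A_0})]$ such that
$$
5N\ep(d_*)+d_*\leq\rho/2,\qquad\sigma(d_*)\leq\rho/8.
$$

Let $P$ be a compact metric space. A {\em $d$-family} over $P$ is a periodic
sequence $\xi$ of continuous maps $\xi_k:P\to M$, $k\in\Z$, such that
$\xi(s)=\{\xi_k(s)\}$ is a $d$-pseudotrajectory for every $s\in P$. The
distance between two families is $\sup_{k,s}\dist(\xi_k(s),\xi_k'(s))$.
\medskip

{\bf Lemma 2.} {\em Let $\xi$ be a $d$-family with values in $U_{\rho/2}$,
where $0<d\leq d_*$, and let $P_0\subset P$ be finite. Then there is a
$\kappa d$-family $\xi'$ at a distance at most $3\ep(d)$ from $\xi$ with the
following property:

$(*)$ if $s\in P_0$ and the errors of the piece
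$\{\xi_l(s):|l-k|\leq2w(d)\}$ are at most $\eta d/8$, then
$\xi_k'(s)=\xi_k(s)$.}
\medskip

{\em Proof.} Write $\ep=\ep(d)$ and $w=w(d)$, and let $\mu$ be a period of
$\xi$. Since $\Phi(\ep)=Ld$, there is $R\in(\ep,3\ep/2]$ with
$$
K\Phi(R)\leq KLd+\eta d/4.
$$
Each $s'\in P$ has an open neighborhood that contains no point of
$P_0\setminus\{s'\}$ and on which
$\sup_k\dist(\xi_k(s),\xi_k(s'))\leq R-\ep$. Choose a finite cover of $P$ by
such neighborhoods of distinct points $s_i$, and a subordinate continuous
partition of unity $\{\beta_i\}$. Every point of $P_0$ is one of the $s_i$, and
$\beta_i=1$ at this point.

For each $i$ and each $j\in\Z$, we choose a finite sequence $z^{ij}_k$,
$|k-jw|\leq w$, whose errors are at most $\eta d/8$ and for which
$$
\dist(z_k^{ij},\xi_k(s_i))\leq\ep.
$$
We take the corresponding piece of $\xi(s_i)$ itself whenever its errors are at
most $\eta d/8$. Otherwise, we take a piece of an exact trajectory given by
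Definition 3. The choices can be made so that
$z^{i,j+\mu}_{k+\mu w}=z^{ij}_k$.

The functions $\tau_j(k)=\max(0,1-|k-jw|/w)$ have sum 1. Let $\xi'_k(s)$ be the
center of mass of the points $z_k^{ij}$ with weights $\beta_i(s)\tau_j(k)$. If
$\beta_i(s)>0$, then $z_k^{ij}\in B(\xi_k(s),R)$. So $\xi_k'(s)$ is well
defined and lies within $2R\leq3\ep$ of $\xi_k(s)$. It is continuous in $s$,
being the unique minimum point of a function that is continuous on $P\times M$.
The sequence $\xi'$ has period $\mu w$.

Let $jw\leq k<(j+1)w$. Only the pieces with second index $j$ or $j+1$
contribute at the times $k$ and $k+1$, and they are defined at both times.
The total change of the weights is $2/w$. Lemma 1 with $x=\xi_k(s)$ and
$x'=\xi_{k+1}(s)$ gives
$$
\dist(f(\xi_k'(s)),\xi_{k+1}'(s))\leq
(1+\eta)\Big(KLd+\frac{\eta d}4+\frac{\eta d}4+\frac{9N\ep}{w}\Big)
\leq\kappa d.
$$
Finally, under the assumption of $(*)$, all the points of positive weight
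coincide with $\xi_k(s)$. \hfill$\square$
\medskip

{\bf Lemma 3.} {\em Let $\xi^0$ be a $d$-family with values in $U_{\rho/4}$,
where $0<d\leq d_*$, and let $P_0\subset P$ be finite. Then Lemma 2 can be
applied successively with $d,\kappa d,\kappa^2d,\dots$. The resulting
$\kappa^jd$-families $\xi^j$ satisfy
\begin{equation}\label{tail}
\dist(\xi^j,\xi^l)\leq\sigma(\kappa^jd),\quad l\geq j\geq0.
\end{equation}
Moreover, there is a continuous map $z:P\to M$ such that}
$$
\dist(f^k(z(s)),\xi^0_k(s))\leq\sigma(d),\quad k\in\Z,\ s\in P.
$$

{\em Proof.} By (\ref{gauge}),
$\sum_{i\geq j}3\ep(\kappa^id)\leq\sigma(\kappa^jd)$. Since
$\sigma(d)\leq\rho/8$, induction shows that all the families stay in
$U_{\rho/2}$ and satisfy (\ref{tail}). Thus they converge uniformly in $k$ and
$s$. The errors tend to zero, so the limit consists of exact trajectories. Take
$z=\lim_j\xi_0^j$. \hfill$\square$
\medskip

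Next we use the finite dimension of $M$ to obtain a form of expansivity. Put
$a=\min(\rho/8,\,d_*/(N+2))$.
\medskip

{\bf Lemma 4.} {\em For every $b>0$ there is $\delta>0$ with the following
property. If $\{x_k\}\subset\Lambda$ and $\{y_k\}\subset M$ are periodic
$\delta$-pseudotrajectories and $\dist(x_k,y_k)\leq a$ for all $k$, then
$\dist(x_0,y_0)<b$.}
\medskip

{\em Proof.} Choose $J$ so large that $d=\kappa^Jd_*$ satisfies $2d\leq d_*$
and $\sigma(2d)<b/2$. Put $\delta=\min(a,\eta d/8)$, and suppose that
$\dist(x_0,y_0)\geq b$ for a pair as in the statement.

The geodesic segments
$$
\xi^0_k(s)=\exp_{x_k}\big(s\exp^{-1}_{x_k}y_k\big),\quad s\in[0,1],
$$
form a family in $U_a$ with errors at most $Na+\delta+a\leq d_*$. Apply Lemma 3
to this $d_*$-family with $P_0=\{0,1\}$, and let $\zeta=\xi^J$. Then $\zeta$ is
a $d$-family in $U_{\rho/4}$. By $(*)$, its ends are unchanged:
$\zeta_k(0)=x_k$ and $\zeta_k(1)=y_k$.

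We now let the parameter $s$ drift slowly in time. Take a multiple $T$ of the
period of $\zeta$ so large that
$$
\dist(\zeta_k(s),\zeta_k(s'))\leq d\quad
\mbox{if }|s-s'|\leq1/T,\ k\in\Z.
$$
Let $m=n+1$. For $u\in[0,1]^m$, let $s_u:\RR\to[0,1]$ be the $mT$-periodic
function that is affine between consecutive multiples of $T$ and satisfies
$s_u(jT)=u_j$, $j=1,\dots,m$. The maps $u\mapsto\zeta_k(s_u(k))$ form a
$2d$-family over $[0,1]^m$ with values in $U_{\rho/4}$. By Lemma 3, there is a
continuous map $z:[0,1]^m\to M$ with
$$
\dist(f^{jT}(z(u)),\zeta_0(u_j))\leq\sigma(2d),\quad j=1,\dots,m.
$$

Define $H:M\to\RR^m$ by $H_j(q)=\dist(f^{jT}(q),x_0)$. Then
$$
H_j(z(u))\leq\sigma(2d)\ \mbox{ if }u_j=0,\qquad
H_j(z(u))\geq b-\sigma(2d)\ \mbox{ if }u_j=1.
$$
By the Poincar\'e--Miranda theorem, the image of $H\circ z$ contains the cube
$[\sigma(2d),b-\sigma(2d)]^m$, which has positive volume. On the other hand,
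$H$ is Lipschitz and $\dim M<m$, so $H(M)$ has measure zero. This is a
contradiction. \hfill$\square$
\medskip

{\bf Lemma 5.} {\em If $p\in\Lambda$ and $v\in T_pM$ is nonzero, then the
sequence $v_k=Df^k(p)v$, $k\in\Z$, is unbounded.}
\medskip

{\em Proof.} Suppose that it is bounded. We shall construct a pair of
pseudotrajectories that violates Lemma 4. Write $p_k=f^k(p)$. After scaling $v$
and shifting the indices, we may assume that
$$
\sup_k|v_k|=1,\qquad b_0:=\frac{|v_0|-\sqrt\kappa}{2}>0.
$$

{\em Choice of constants.} Fix $J$ such that $5\kappa^J\leq1$ and
$3\sqrt{5\kappa^J}\leq(1-\sqrt\kappa)b_0$. For a small $t>0$, put
$$
d=\frac{\kappa\Phi(t)}{L},\qquad b=b_0t,\qquad
W=2J\,w(\kappa^Jd)+\Big\lceil\frac{24Nt}{d}\Big\rceil.
$$
The definition of $\kappa$ and (\ref{gauge}) imply that
\begin{equation}\label{const}
(1+\eta)K\Phi(t)<d,\qquad
\kappa t\leq\ep(d)\leq\sqrt\kappa\,t,\qquad
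\sigma(5\kappa^Jd)\leq b.
\end{equation}
Since $t\leq\ep(d)/\kappa$ and $\ep(\kappa^Jd)\leq\ep(d)$, there is a number
$A$, independent of $t$, such that $2W\leq A\ep(d)/d$ whenever $d\leq1$. Now
fix $t$ so small that
$$
d\leq d_A,\qquad 5d\leq d_*,\qquad 6Nt\leq\rho/2,\qquad 4t+\sigma(5d)\leq a.
$$
Let $\delta\leq d$ correspond to $b$ by Lemma 4. Using (\ref{const}), choose an
integer $T\geq2W$ with $(1+\eta)(K\Phi(t)+t/T)\leq d$.

There is a $\delta$-pseudotrajectory $\{x_k\}\subset\Lambda$ of some period
$\mu>2T$ such that $x_k=p_k$ for $|k|\leq T$. Indeed, take a periodic
pseudotrajectory in $\Lambda$ that starts at $p_{-T}$ and has very small
errors, and pass to a multiple of its period exceeding $2T$. Its first $2T+1$
points are as close to $p_{-T},\dots,p_T$ as we wish, and we replace them by
these points.

{\em A piece of a trajectory near that of $p$.} Put
$$
x_k'=\exp_{p_k}\big(t(1-|k|/T)v_k\big),\quad|k|\leq T,
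$$
put $x_k'=x_k$ for $T\leq k\leq\mu-T$, and extend with period $\mu$. By
(\ref{taylor}) and the choice of $T$, this is a $d$-pseudotrajectory in $U$.
Definition 3 gives a point $q$ with $\dist(f^k(q),x_k')\leq\sqrt\kappa\,t$ for
$|k|\leq2W$. Hence
\begin{equation}\label{q}
\dist(q,p)\geq2b,\qquad\dist(f^k(q),p_k)\leq2t\quad\mbox{for }|k|\leq2W.
\end{equation}

{\em Closing up this piece.} For $|k|\leq2W$, put
$\lambda_k=\min(1,2-|k|/W)$, and let $y^0_k$ be the center of mass of $f^k(q)$
and $p_k$ with weights $\lambda_k$ and $1-\lambda_k$. Put $y^0_k=x_k$ for
$2W\leq k\leq\mu-2W$, and extend with period $\mu$. Then
$\dist(y_k^0,x_k)\leq4t$ for all $k$. By Lemma 1, applied to two exact
trajectories with $x=p_k$, $x'=p_{k+1}$, and $R=2t$, the errors of $y^0$ on
$[-2W,2W]$ do not exceed
$$
(1+\eta)\Big(K\Phi(2t)+\frac{12Nt}{W}\Big)\leq4d+d.
$$
The other errors are at most $\delta$. Thus $y^0$ is a $5d$-family in
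$U_{\rho/4}$ over a one-point space $P$.

Apply Lemma 3 with $P_0=P$ to get periodic $5\kappa^jd$-pseudotrajectories
$y^j$. The sequence $y^0$ agrees with the trajectory of $q$ on $[-W,W]$. By
$(*)$, each of the first $J$ steps shortens this interval of agreement by at
most $2w(\kappa^Jd)$ at either end. So $y_0^J=q$. It follows from
(\ref{tail}), (\ref{const}), and (\ref{q}) that, for $l\geq J$,
$$
\dist(y_0^l,x_0)\geq b,\qquad
\sup_k\dist(y_k^l,x_k)\leq4t+\sigma(5d)\leq a.
$$
For large $l$, the errors of $y^l$ are at most $\delta$, contrary to Lemma 4.
\hfill$\square$
\medskip

Lemma 5 and (F2) prove the Proposition, and with it Theorem 1.

\section{$K_\Phi(f)L_\Phi(f)=1$ for some $f\notin\Omega S$}

We begin with a construction that is used in the next section as well. We rely
on two elementary observations.
\begin{itemize}
\item[(O1)] By compactness, any neighborhood of $\CR(f)$ contains all periodic
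$d$-pseudotrajectories with small $d$. Consequently, it contains $\CR(g)$ for
all $g$ that are $C^0$-close to $f$.
\item[(O2)] Chain recurrent points of an increasing self-map $h$ of a subset of
$\RR$ are fixed. Indeed, if $h(x)>x+d$, then all subsequent points of a
$d$-pseudotrajectory starting at $x$ are at least $h(x)-d>x$. The case $h(x)<x$
is symmetric.
\end{itemize}

Fix $p\in M$ and normal coordinates $(x,y)\in\RR\times\RR^{n-1}$ centered at
$p$. Take a Morse function equal to $x^2+2|y|^2$ near $p$, and its negative
gradient flow in an auxiliary metric that is Euclidean in these coordinates
near $p$. The map $f_0$ of this flow at time $(\log2)/2$ has the form
$(x/2,y/4)$ on a box $V=\{|x|\leq c,\ |y|\leq c\}$, and $\CR(f_0)$ is a finite
set of hyperbolic fixed points.

Let $h$ be an increasing $C^1$ diffeomorphism of $\RR$ with $h(x)=x/2$ for
$|x|\geq c/2$. Let $\chi(y)\in[0,1]$ be a smooth function that equals 1 near
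zero and vanishes for $|y|\geq c/2$. Define a diffeomorphism $f$ by $f=f_0$
outside $V$ and
\begin{equation}\label{model}
f(x,y)=\big((1-\chi(y))x/2+\chi(y)h(x),\ y/4\big)\quad\mbox{on }V.
\end{equation}
Since $f(V)$ lies in the interior of $V$, a periodic $d$-pseudotrajectory with
small $d$ either avoids $V$ or lies in $V$. In the second case, its
$y$-coordinates are $O(d)$. By (O2), the set $\CR(f)$ consists of
$\CR(f_0)\setminus\{p\}$ and of the points $(x,0)$ with $h(x)=x$.
\medskip

{\em Proof of Theorem 2.} Set $\omega(0)=0$. For a constant $C>0$, choose $h$
so that
\begin{equation}\label{ha}
h(x)=x-C\sgn(x)\Phi(|x|)\quad\mbox{near }0
\end{equation}
and $h$ has no other fixed points. If $\omega(s)=s^\alpha$, we can take
$h\in C^{1+\alpha}$. If $\omega(s)=s$, we use instead a $C^\infty$ map with
\begin{equation}\label{hb}
h(x)=x+Cx^2/2\quad\mbox{near }0,
\end{equation}
whose only other fixed point is $c/8$, near which $h$ is affine with slope
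$1/2$. The function $\omega$ is subadditive, so in both cases
\begin{equation}\label{hprop}
|h(x)-x|=C\Phi(|x|),\qquad|h'(x)-h'(x')|\leq C\omega(|x-x'|)
\end{equation}
for $x,x'$ near zero. The set $\CR(f)$ consists of the nonhyperbolic fixed
point $p$ and finitely many hyperbolic fixed points. In particular,
$f\notin\Omega S$.

We first estimate $K_\Phi(f)$. Near the hyperbolic fixed points, $f$ is smooth
and does not depend on $C$. Since $t^2=O(\Phi(t))$, their contribution is
finite, and we take $C$ larger than it. The Christoffel symbols vanish at $p$,
so $\exp_zv=z+v+o(|v|^2)$ as $z\to p$ and $v\to0$. Also, the metric at $z$
tends to the Euclidean one. By (\ref{hprop}),
$$
|h(x+s)-h(x)-h'(x)s|\leq C\Phi(|s|)
$$
for small $x$ and $s$. Together with (\ref{gauge}), this gives
$K_\Phi(f)\leq C$.

Next we estimate $L_\Phi(f)$. By (O1), a periodic $d$-pseudotrajectory lies in
an $o(1)$-neighborhood of a single fixed point as $d\to0$. If this point is
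hyperbolic, the pseudotrajectory is within $O(d)$ of it, and
$\Phi(O(d))=o(d)$. If this point is $p$, the coordinates $(x_k,y_k)$ of the
pseudotrajectory satisfy
$$
|x_{k+1}-h(x_k)|\leq d',\qquad|y_{k+1}-y_k/4|\leq d',\qquad d'=(1+o(1))d.
$$
Hence $|y_k|\leq2d'$. At an index $k$ where $x_k$ is maximal,
$$
h(x_k)-d'\leq x_{k+1}\leq x_k\leq h(x_{k-1})+d'\leq h(x_k)+d'.
$$
The same bound $|h(x_k)-x_k|\leq d'$ holds where $x_k$ is minimal. By
(\ref{hprop}), $\Phi(|x_k|)\leq d'/C$ for all $k$. The function
$\Phi(\sqrt s)$ is subadditive, so
$$
\Phi\big(\dist((x_k,y_k),p)\big)\leq\Phi(|x_k|)+\Phi(|y_k|)\leq d/C+o(d).
$$
Thus $L_\Phi(f)\leq1/C$, and $K_\Phi(f)L_\Phi(f)\leq1$. Strict inequality is
excluded by Theorem 1. \hfill$\square$

\section{$\Int^r(\PS)\not\subset\Omega S$ for $r>1$}

Put $\alpha=\min(r-1,1)$. We use (\ref{model}) with a map $h\in C^r$ such that
$h(0)=0$, $h'(0)=1$, and the following condition holds:
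\begin{itemize}
\item[(H)] the $\alpha$-H\"older seminorm of $h'$ is at least $1/\pi$ on every
nondegenerate interval close to zero.
\end{itemize}

If $\alpha=1$, take (\ref{hb}) with $C=1$. If $\alpha<1$, consider the
$\alpha$-H\"older Weierstrass function
$$
G(x)=\sum_{i\geq0}Q^{-\alpha i}\cos(Q^ix),
$$
where $Q$ is an odd integer with $Q^{1-\alpha}\geq\pi+1$. Let
$x\in2\pi Q^{-j}\Z$ and $x'=x+\pi Q^{-j}$. Separating the terms with $i\geq j$
from those with $i<j$, we get
$$
G(x)-G(x')\geq2Q^{-\alpha j}-\pi Q^{-j}\sum_{i<j}Q^{(1-\alpha)i}
\geq Q^{-\alpha j}=\pi^{-\alpha}|x-x'|^\alpha.
$$
Every interval contains such a pair. Choose $h$ with $h(0)=0$ and
$h'=1+G-G(0)$ near zero; then (H) holds. For small $x\neq0$, the sign of
$h(x)-x$ is opposite to that of $x$, so we can extend $h$ without other fixed
points.

In both cases, $\CR(f)$ consists of the nonhyperbolic fixed point $p$ and
finitely many hyperbolic fixed points.
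\medskip

{\bf Lemma 6.} {\em If $g$ is sufficiently $C^r$-close to $f$, then $\CR(g)$ is
a totally disconnected set of fixed points.}
\medskip

{\em Proof.} Take a small open box $V_0$ around $p$ in which
$f(x,y)=(h(x),y/4)$, $h'\geq3/4$, and (H) holds. By (O1), $\CR(g)$ is the union
of finitely many hyperbolic fixed points and a compact invariant set
$X\subset V_0$. By (F1), $g|_X$ is chain recurrent. On $V_0$, write
$$
g(x,y)=(h(x)+\varphi(x,y),\ y/4+\psi(x,y)).
$$
Let $\beta$ be a bound for the $C^1$ norms of $\varphi,\psi$ and for the
$\alpha$-H\"older seminorms of their derivatives. We may assume that $\beta$ is
as small as we like.

Let $(\Delta x,\Delta y)$ be the difference of two distinct points of $X$. If
$|\Delta y|\leq|\Delta x|$, then $g$ preserves this inequality and the sign of
$\Delta x$. If $|\Delta y|>|\Delta x|$, then $g$ at least halves $|\Delta y|$.
All the preimages of a pair of the second kind would be pairs of the second
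kind, with $|\Delta y|\to\infty$. So there are no such pairs. Thus $X$ is the
graph of a 1-Lipschitz function $y=\gamma(x)$ over a compact subset of $\RR$,
and $g$ preserves the order of the $x$-coordinates. By (O2), $X$ consists of
fixed points.

If $X$ is not totally disconnected, then $\gamma$ is defined on an interval
$I$, where
$$
\tfrac34\gamma(x)=\psi(x,\gamma(x)),\qquad h(x)-x=-\varphi(x,\gamma(x)).
$$
By the first identity and the implicit function theorem, $\gamma$ is of class
$C^1$, and its derivative
$(\frac34\mathrm{Id}-\partial_y\psi)^{-1}\partial_x\psi$ has
$\alpha$-H\"older norm $O(\beta)$. Differentiating the second identity, we see
that the $\alpha$-H\"older seminorm of $h'$ on $I$ is $O(\beta)$, with a
constant independent of $I$. This contradicts (H). \hfill$\square$
\medskip

{\em Proof of Theorem 3.} Let $g$ be as in Lemma 6, and let $\ep>0$. Cover
$\CR(g)$ by finitely many open sets of diameter less than $\ep$ that have
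disjoint closures and each meet $\CR(g)$. By (O1), a periodic
$d$-pseudotrajectory of $g$ with small $d$ lies in their union. Since it is
close to the set of fixed points, its consecutive points are close to each
other. Hence it stays in one of these sets, and any fixed point in that set
$\ep$-shadows it. Thus $g\in\PS$, and $f\in\Int^r(\PS)$. \hfill$\square$
\medskip

{\bf Remark.} For $1<r<2$, this example is not of class $C^2$. We do not decide
whether a $C^2$ example exists for these values of $r$.

\section{References}

\begin{enumerate}
\item S. Yu. Pilyugin and K. Sakai, {\em Shadowing and Hyperbolicity}, Lecture
Notes Math., vol. 2193, Springer, 2017.

\item A. V. Osipov, S. Yu. Pilyugin, and S. B. Tikhomirov, {\em Periodic
shadowing and $\Omega$-stability}, Regul. Chaotic Dyn., {\bf 15}, 2010,
404--417; arXiv:1010.3686.

\item S. Yu. Pilyugin and S. B. Tikhomirov, {\em Lipschitz shadowing implies
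structural stability}, Nonlinearity, {\bf 23}, 2010, 2509--2515.

\item K. J. Palmer, S. Yu. Pilyugin, and S. B. Tikhomirov, {\em Lipschitz
shadowing and structural stability of flows}, J. Differential Equations,
{\bf 252}, 2012, 1723--1747.

\item S. B. Tikhomirov, {\em H\"older shadowing on finite intervals}, Ergodic
Theory Dynam. Systems, {\bf 35}, 2015, 2000--2016; arXiv:1106.4053.

\item A. Koropecki and E. R. Pujals, {\em Some consequences of the shadowing
property in low dimensions}, Ergodic Theory Dynam. Systems, {\bf 34}, 2014,
1273--1309; arXiv:1109.5074.

\item A. Gogolev, {\em Diffeomorphisms H\"older conjugate to Anosov
diffeomorphisms}, Ergodic Theory Dynam. Systems, {\bf 30}, 2010, 441--456;
arXiv:0809.0529.

\item E. Michael, {\em Paraconvex sets}, Math. Scand., {\bf 7}, 1959,
372--376.

\item H. Karcher, {\em Riemannian center of mass and mollifier smoothing},
Comm. Pure Appl. Math., {\bf 30}, 1977, 509--541.

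\item E. Lindenstrauss and B. Weiss, {\em Mean topological dimension}, Israel
J. Math., {\bf 115}, 2000, 1--24.

\item A. Artigue, {\em Shadowing maps}, arXiv:2504.00171.

\item C. Conley, {\em Isolated Invariant Sets and the Morse Index}, CBMS
Regional Conf. Ser. Math., vol. 38, Amer. Math. Soc., 1978.

\item J. F. Selgrade, {\em Isolated invariant sets for flows on vector
bundles}, Trans. Amer. Math. Soc., {\bf 203}, 1975, 359--390.

\item R. C. Churchill, J. Franke, and J. Selgrade, {\em A geometric criterion
for hyperbolicity of flows}, Proc. Amer. Math. Soc., {\bf 62}, 1977, 137--143.

\item J. E. Franke and J. F. Selgrade, {\em Hyperbolicity and chain
recurrence}, J. Differential Equations, {\bf 26}, 1977, 27--36.
\end{enumerate}

\end{document}
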